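\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newenvironment{proof}{\noindent\emph{\textbf{Proof}}\\ $\lhd$~}{~$\rhd$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\LSI}{\mathrm{LSI}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\sl An Averaged Bakry--\'Emery Criterion and Granular Media Particle Systems on Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Bakry--\'Emery criterion remains true, up to a dimension-free factor, when a lower bound on the Hessian built from powers of polynomials is replaced by its mean. For particles interacting through $|x|^p$, $p>2$, along an arbitrary weighted graph, this determines the logarithmic Sobolev constant, the spectral gap and the covariance up to a factor depending only on $p$. For the cubic potential of granular media they are those of an explicit electrical network. The mean field and nearest neighbor models, whose difficulty was pointed out by Cattiaux-Guillin-Malrieu \cite{CGM}, are special cases. The proof combines optimal transport with an extremal measure, and also covers weakly non convex potentials.
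\end{abstract}

\noindent{\it Mathematics Subject Classification:} 60E15, 26D10, 60K35, 82C22.\\
{\it Keywords:} Logarithmic Sobolev inequality, Bakry--\'Emery criterion, granular media, degenerate convexity, concentration.

\section{Introduction}

This paper is about the speed at which the system
\begin{equation}\label{eq:part}
dX^i_t=\sqrt2\,dB^i_t-\sum_{j\ne i}c_{ij}\nabla W(X^i_t-X^j_t)\,dt,\qquad i=1,\dots,N,
\end{equation}
reaches equilibrium when the even potential $W$ on $\R^d$ is not uniformly convex. The weights $c_{ij}=c_{ji}\ge0$ are only required to define a connected graph. We call them a network.

Two networks are classical. With $c_{ij}=1/N$ one gets the particle approximation of the granular media equation $\partial_tu=\nabla\cdot(\nabla u+u\nabla W*u)$. There $X^i$ is a velocity, and inelastic collisions lead to $W(x)=|x|^3$ \cite{BCP}. With $c_{ij}=1$ for neighbors in a lattice one gets the anharmonic crystal of Brascamp-Lieb-Lebowitz \cite{BLL}, whose model case is $W(x)=x^4$. In both examples the Hessian of $W$ vanishes at the origin.

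The center of mass in \eqref{eq:part} is a Brownian motion. Subtracting it leaves a diffusion $(Y_t)$ on $\mathcal M=\{\sum_ix_i=0\}$, with generator $\mathcal L=\Delta-\nabla U\cdot\nabla$ and reversible probability
\begin{equation}\label{eq:gibbs}
\mu\propto e^{-U},\qquad U(x)=\sum_{i<j}c_{ij}W(x_i-x_j).
\end{equation}
For a symmetric matrix $Q$ write $Q[v]=v\cdot Qv$. If $Q$ is positive definite, we say that a probability $\mu$ satisfies $\LSI(Q)$ when
$$
\Ent_\mu(f^2)\le2\int Q^{-1}[\nabla f]\,d\mu\qquad\text{for all }f\in\mathcal C^\infty_c .
$$
Let $\rho(\mu)$ be the largest $\rho$ for which $\LSI(\rho\,\Id)$ holds, and $\gap(\mu)$ the spectral gap of $\mathcal L$. Recall that $\rho(\mu)\le\gap(\mu)$ and that $\LSI(Q)$ implies $\Cov(\mu)\preceq Q^{-1}$. The Bakry--\'Emery criterion states that $\nabla^2U\succeq Q$ everywhere implies $\LSI(Q)$. We refer to \cite{BGL} for this and for the other standard facts on these inequalities.

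For uniformly convex $W$, Malrieu \cite{Mal} used this criterion to get estimates independent of $N$. For $W=|x|^p$ it gives nothing. Cattiaux-Guillin-Malrieu \cite{CGM} obtained a constant of order $1/N$ by perturbation. They identified the lack of a dimension-free constant as the obstacle, compared it with the situation of nearest neighbor models, and proved polynomial convergence by coupling instead (see also \cite{CMV}). Exponential convergence for the limiting equation is due to Bolley-Gentil-Guillin \cite{BGG}. Uniform logarithmic Sobolev inequalities are now known for several classes of particle systems \cite{GLWZ,Wang,CNZ,BBD,Mon}, by arguments that use the mean field form of the energy. On lattices, variance bounds for degenerate convex potentials were proved by Magazinov-Peled \cite{MP} and Dario \cite{Dar}; see \cite{Sel,BCS} for other classes.

Our aim is a criterion which treats all networks at once and gives the right order of magnitude. Write
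$$
\D_U(y,x)=U(y)-U(x)-\nabla U(x)\cdot(y-x)=\int_0^1(1-t)\,\nabla^2U(x+t(y-x))[y-x]\,dt,
$$
and set $\delta_0=\exp(-101)$. No attempt is made to optimize numerical constants.

\begin{defi}\label{def}
Let $U\in\mathcal C^2(\R^n)$ and let $\mu\propto e^{-U}$ be a probability. Let $(Q_\alpha)$ be a finite family of positive semidefinite matrices whose sum $Q$ is invertible.
\begin{itemize}
\item $U$ satisfies $(\mathbf P_k)$, for an integer $k\ge1$, if there are nonzero polynomials $P_\alpha$ of degree at most $k$ and exponents $0<\gamma_\alpha\le k$ such that
$$
\nabla^2U(x)\succeq M(x):=\sum_\alpha|P_\alpha(x)|^{\gamma_\alpha}Q_\alpha\qquad\text{for all }x.
$$
\item $U$ satisfies $\mathbf T(Q,\eta)$, for $\eta\ge0$, if there are Borel sets $G_\alpha$ such that
\begin{enumerate}
\item[T1.] $\D_U(y,x)\ge\frac12\sum_\alpha\one_{G_\alpha}(x)\,Q_\alpha[y-x]-\frac\eta2Q[y-x]$ for all $x,y$;
\item[T2.] $\mu_s(G_\alpha)\ge1-\delta_0$ for all $\alpha$ and all $s\in[0,\eta]$, where $\mu_s\propto e^{-sQ[x]/2}\mu$.
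\end{enumerate}
\end{itemize}
\end{defi}

When $\eta=0$, condition $\mathbf T$ asks that each term bring its share of convexity at typical points. The threshold $\delta_0$ does not depend on the number of terms. In a large system a positive fraction of the terms may therefore be degenerate in almost every configuration.

We prove in Theorem \ref{th:crit} that $\mathbf T(Q,\eta)$ with $\eta\le10^{-3}$ implies $\LSI(Q/160)$. From this we deduce our main result, Theorem \ref{th:main}:
\begin{equation}\label{eq:main}
(\mathbf P_k)\quad\Longrightarrow\quad\mu\text{ satisfies }\LSI\Big(c_k\int M\,d\mu\Big),
\end{equation}
where $c_k>0$ depends on $k$ only. The Cram\'er--Rao inequality shows that this is optimal, up to the constant, whenever $\nabla^2U$ is comparable to $M$.

For $W=|x|^p$ on any network, \eqref{eq:main} compares $\mu$ from both sides with a Gaussian free field whose conductances are $c_{ij}\int|x_i-x_j|^{p-2}d\mu$. For $p=3$ these may be replaced by the unique positive solution of
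$$
\kappa_{ij}=c_{ij}\sqrt{d\,R_{ij}(\kappa)},
$$
where $R_{ij}$ is the effective resistance. In particular $\rho(\mu)$ is of order $d^{1-2/p}$ for the mean field system, uniformly in $N$. On a lattice torus of side $\ell$ it is of the diffusive order $\ell^{-2}$.

The main tool is a measure $\nu$ which is extremal for the logarithmic Sobolev inequality, in the manner of Rothaus \cite{Rot}. It satisfies such an inequality itself, and $w=\nabla\log(d\nu/d\mu)$ solves an eigenvalue equation. These two facts are also the starting point of the preprint \cite{OAI}. We use them to show that the components $Q_\alpha[w]$ cannot concentrate on rare events. The rare events on which convexity is missing can then be discarded, term by term, in the transport argument of Otto-Villani \cite{OV}.

Section 2 contains the estimates on transport and on extremal measures. The two criteria are proved in Section 3. They are applied to \eqref{eq:part} in Section 4, including some double well potentials. Section 5 gives a deviation inequality for the empirical measure.

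\section{Transport inequalities and extremal measures}

For a probability $\nu=f\mu$ we write
$$
H(\nu|\mu)=\int f\log f\,d\mu,\qquad I(\nu|\mu)=4\int|\nabla\sqrt f|^2d\mu=\int|\nabla\log f|^2d\nu .
$$
Thus $\rho(\mu)$ is the best constant in $2\rho H\le I$.

In this section $U$ is \emph{$\eta$-regular}. This means that $U\in\mathcal C^2(\R^n)$, $\nabla^2U\succeq-\eta\,\Id$, $U(x)\ge a|x|^4-b$ for some $a,b>0$, and $\rho(\mu)>0$. We normalize $\int e^{-U}=1$. Here, and only here, constants $C$ may depend on $U$ and $n$. By the entropy inequality,
\begin{equation}\label{eq:mom}
\int(|x|^4+|U|)\,d\nu\le C\,(1+H(\nu|\mu)).
\end{equation}

\subsection{Three inequalities for the optimal coupling}

The following lemma is known. Inequality \eqref{eq:breg} goes back to Bobkov-Ledoux \cite{BL} and Cordero-Erausquin \cite{CE}. We need the three bounds for the same coupling.

\begin{lem}\label{lem:transp}
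Let $\nu=f\mu$ satisfy $I(\nu|\mu)<\infty$ and put $w=\nabla\log f$. Let $H(\nu'|\mu)<\infty$, let $(X,Y)$ be the $W_2$-optimal coupling of $\nu'$ and $\nu$, and put $\theta=Y-X$. Then
\begin{equation}\label{eq:hwi}
H(\nu|\mu)\le H(\nu'|\mu)+\E\,[w(Y)\cdot\theta]+\frac\eta2\,\E|\theta|^2 .
\end{equation}
If $\nu'=\mu$, then moreover
\begin{align}
\E|\theta|^2&\le2H(\nu|\mu)/\rho(\mu),\label{eq:t2}\\
\E\,\D_U(Y,X)&\le H(\nu|\mu).\label{eq:breg}
\end{align}
\end{lem}

\begin{proof}
For $\eta=0$, \eqref{eq:hwi} says that $w$ belongs to the Wasserstein subdifferential of the displacement convex functional $H(\cdot|\mu)$. This is \cite[Theorem 10.4.9 and \S10.1.1]{AGS}. In general, apply that case to $U+\eta|x|^2/2$, which changes $w(y)$ into $w(y)+\eta y$, and use $Y\cdot\theta-\frac12(|Y|^2-|X|^2)=\frac12|\theta|^2$. Inequality \eqref{eq:t2} is the theorem of Otto-Villani \cite{OV}.

For \eqref{eq:breg}, let $m_t$ be the law of $X+t\theta$. By McCann's theorem \cite{McC}, the Boltzmann entropy of $m_t$ is convex in $t$. Hence
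$$
0\le H(m_t|\mu)\le tH(\nu|\mu)-\E\big[(1-t)U(X)+tU(Y)-U(X+t\theta)\big].
$$
After division by $t$, the bracket is bounded below by $-\eta|\theta|^2/2$ and tends to $\D_U(Y,X)$ as $t\to0$. Fatou's lemma concludes.
\end{proof}

\subsection{Existence and properties of extremal measures}

Below $\|\cdot\|$ is the Hilbert--Schmidt norm.

\begin{prop}\label{prop:ext}
Let $\rho>\rho(\mu)$. There is a probability $\nu=f\mu$, with $f$ positive and $\mathcal C^2$, such that, for $w=\nabla\log f$,
\begin{enumerate}
\item[(i)] $I(\nu|\mu)<2\rho H(\nu|\mu)<\infty$;
\item[(ii)] $\nu$ satisfies $\LSI(\rho\,\Id)$;
\item[(iii)] $\int\|\nabla w\|^2d\nu\le(\rho+\eta)\,I(\nu|\mu)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m$ be the infimum of $I(\nu|\mu)-2\rho H(\nu|\mu)$ over the probabilities with $I(\nu|\mu)<\infty$. Since $\rho>\rho(\mu)$, we have $m<0$. By \eqref{eq:mom} and \eqref{eq:hwi} with $\nu'=\mu$,
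$$
H\le C(1+H)^{1/4}I^{1/2}+C(1+H)^{1/2},\qquad\text{so that}\qquad H\le C(1+I^{2/3}).
$$
Thus $m$ is finite. Along a minimizing sequence $\nu_l=u_l^2\mu$, $u_l\ge0$, the quantities $I$, $H$ and the fourth moments stay bounded. A subsequence of $(u_l)$ converges to some $u$, weakly in $H^1_{loc}$ and strongly in $L^2_{loc}$. By the moment bound, $\nu=u^2\mu$ is a probability and $W_2(\nu_l,\nu)\to0$. We have $I(\nu|\mu)\le\liminf I(\nu_l|\mu)$. Inequality \eqref{eq:hwi} for the pair $(\nu_l,\nu)$ gives $\limsup H(\nu_l|\mu)\le H(\nu|\mu)$. So $\nu$ is a minimizer, and (i) holds.

By homogeneity, every $h\in H^1(\mu)$ satisfies
\begin{equation}\label{eq:min}
4\int|\nabla h|^2d\mu-2\rho\,\Ent_\mu(h^2)\ge m\int h^2d\mu,
\end{equation}
with equality for $h=u$. Compactly supported variations give, in the weak sense,
\begin{equation}\label{eq:EL}
-4\mathcal Lu=2\rho\,u\log u^2+mu .
\end{equation}
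The right hand side is $O(1+u^{1+\varepsilon})$ for every $\varepsilon>0$, so the usual elliptic bootstrap shows that $u$ is $\mathcal C^2$. On each ball, $\tilde u=ue^{-U/2}$ satisfies $\Delta\tilde u\le C\tilde u|\log\tilde u|$ where $\tilde u$ is small. V\'azquez's strong maximum principle \cite{Vaz} applies to $\Delta\tilde u\le\beta(\tilde u)$ when $\beta$ is nondecreasing near $0$, $\beta(0)=0$ and $\int_0(s\beta(s))^{-1/2}ds=\infty$. This is the case here, so $u>0$. Since $\nabla U$ is $\mathcal C^1$, equation \eqref{eq:EL} then gives $u\in H^3_{loc}$. We take $f=u^2$.

Let $\psi\in\mathcal C_c^\infty$ with $\int\psi^2d\nu=1$. Integration by parts and \eqref{eq:EL} give
$$
4\int|\nabla(\psi u)|^2d\mu=4\int|\nabla\psi|^2d\nu+2\rho\int\psi^2\log f\,d\nu+m .
$$
Also $\Ent_\mu(\psi^2u^2)=\Ent_\nu(\psi^2)+\int\psi^2\log f\,d\nu$. Taking $h=\psi u$ in \eqref{eq:min} proves (ii).

For $v=\log f$, equation \eqref{eq:EL} reads $\mathcal Lv+\frac12|\nabla v|^2+\rho v=-m/2$. Differentiating it, we get
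$$
-(\mathcal L+w\cdot\nabla)w+(\nabla^2U)w=\rho w .
$$
The operator $\mathcal L+w\cdot\nabla$ is the reversible generator associated with $\nu$. Testing against $\zeta^2w$, with $\zeta\in\mathcal C_c^\infty$ and $0\le\zeta\le1$, we find
$$
\int\|\nabla(\zeta w)\|^2d\nu=\int\zeta^2\big(\rho|w|^2-\nabla^2U[w]\big)d\nu+\int|\nabla\zeta|^2|w|^2d\nu\le\big(\rho+\eta+\sup|\nabla\zeta|^2\big)I(\nu|\mu).
$$
Choose $\zeta=1$ on larger and larger balls, with $\sup|\nabla\zeta|\to0$, to obtain (iii).
\end{proof}

The next consequence is the one we shall use. The events may depend on $\alpha$ in an arbitrary way.

\begin{cor}\label{cor:rare}
Let $\nu$ be as above and assume $\eta\le\rho/8$. Let $(Q_\alpha)$ be positive semidefinite with $\sum_\alpha Q_\alpha=\Id$. If $Y$ has law $\nu$ and $(A_\alpha)$ are events of probability at most $\exp(-100)$, then
$$
\sum_\alpha\E\big(Q_\alpha[w(Y)]\,\one_{A_\alpha}\big)\le\frac3{100}\,I(\nu|\mu).
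$$
\end{cor}

\begin{proof}
Put $g_\alpha=|Q_\alpha^{1/2}w|$. Then $\sum_\alpha g_\alpha^2=|w|^2$, and almost everywhere
$$
\sum_\alpha|\nabla g_\alpha|^2\le\sum_\alpha\|Q_\alpha^{1/2}\nabla w\|^2=\|\nabla w\|^2 .
$$
So $g_\alpha\in H^1(\nu)$, a space to which (ii) extends by density. By (ii) and (iii),
$$
\sum_\alpha\Ent_\nu(g_\alpha^2)\le\frac2\rho(\rho+\eta)I(\nu|\mu)\le\frac94I(\nu|\mu).
$$
For $Z\ge0$, the entropy inequality reads $\E(ZF)\le\Ent(Z)+\E Z\,\log\E e^F$. Apply it to $Z=g_\alpha(Y)^2$ and $F=100\,\one_{A_\alpha}$, for which $\E e^F\le2$. Summing over $\alpha$ gives the result, because $9/4+\log2<3$.
\end{proof}

\section{Logarithmic Sobolev inequality}

\subsection{A first control on the constant}

We first show that the optimal constant cannot take intermediate values. In the convex case this is already a lower bound.

\begin{prop}\label{prop:gap}
Let $U$ be $\eta$-regular. Assume T1 with $Q=\Id$, and $\mu(G_\alpha^c)\le\exp(-100)$ for all $\alpha$. Then either $\rho(\mu)<4\eta$ or $\rho(\mu)\ge1/160$.
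\end{prop}

\begin{proof}
Suppose $\rho(\mu)\ge4\eta$ and set $\rho=2\rho(\mu)$, so that $\eta\le\rho/8$. Let $\nu$ be given by Proposition \ref{prop:ext}. Write $H=H(\nu|\mu)>0$ and $I=I(\nu|\mu)\le2\rho H$. Let $(X,Y)$ be the optimal coupling of $\mu$ and $\nu$. Put $\theta=Y-X$, $w=w(Y)$ and $A_\alpha=\{X\notin G_\alpha\}$.

By \eqref{eq:t2}, $\E|\theta|^2\le4H/\rho$, and so $\frac\eta2\E|\theta|^2\le H/4$. Inequality \eqref{eq:hwi}, and then \eqref{eq:breg} together with T1, give
$$
\frac34H\le\E(w\cdot\theta),\qquad\qquad\sum_\alpha\E\big(Q_\alpha[\theta]\,\one_{A_\alpha^c}\big)\le\frac52H .
$$
Now write $w\cdot\theta=\sum_\alpha Q_\alpha^{1/2}w\cdot Q_\alpha^{1/2}\theta$ and split the term $\alpha$ according to $A_\alpha$. By the Cauchy--Schwarz inequality,
$$
\E(w\cdot\theta)\le I^{1/2}\Big(\sum_\alpha\E\big(Q_\alpha[\theta]\one_{A_\alpha^c}\big)\Big)^{1/2}+\Big(\sum_\alpha\E\big(Q_\alpha[w]\one_{A_\alpha}\big)\Big)^{1/2}\big(\E|\theta|^2\big)^{1/2}.
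$$
Since $X$ has law $\mu$, Corollary \ref{cor:rare} applies to the events $A_\alpha$. Therefore
$$
\frac34H\le\Big(2\rho H\cdot\frac52H\Big)^{1/2}+\Big(\frac3{100}\cdot2\rho H\cdot\frac{4H}\rho\Big)^{1/2}=\big(\sqrt{5\rho}+\sqrt{0.24}\,\big)H .
$$
The unknown constant has cancelled in the last term, and $\sqrt{0.24}<1/2$. Hence $\sqrt{5\rho}\ge1/4$, that is $\rho(\mu)\ge1/160$.
\end{proof}

\subsection{A criterion at typical points}

\begin{thm}\label{th:crit}
If $U$ satisfies $\mathbf T(Q,\eta)$ with $\eta\le10^{-3}$, then $\mu$ satisfies $\LSI(Q/160)$.
\end{thm}

\begin{proof}
By a linear change of variables we may take $Q=\Id$. Condition T1 implies $\nabla^2U\succeq-\eta\,\Id$. Fix a smooth $\chi:\R_+\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set $\psi_R(x)=\frac12|x|^2\chi(|x|/R)$. This function is bounded, and its Hessian is bounded independently of $R$. For $s\in[0,\eta]$ and a large integer $l$, define
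$$
U_{l,s}=U+\frac{|x|^4}l+s\psi_l,\qquad\mu_{l,s}\propto e^{-U_{l,s}} .
$$
We have $\nabla^2|x|^4\succeq4|x|^2\,\Id$. Treating $|x|\le l$ and $|x|\ge l$ separately, we get $\nabla^2U_{l,s}\succeq\nabla^2U+s\,\Id$ when $l$ is large. So $U_{l,s}$ satisfies T1 with $\eta-s$ in place of $\eta$. It grows at least like $|x|^4$. For $R$ large, $U_{l,s}+2\psi_R$ is uniformly convex, so $\rho(\mu_{l,s})>0$ by the Bakry--\'Emery and Holley--Stroock criteria. Thus $U_{l,s}$ is $(\eta-s)$-regular.

Since $e^{-U_{l,s}}\le e^{-U}$, dominated convergence shows that $\mu_{l,s}\to\mu_s$ in total variation, uniformly in $s$. There are finitely many $\alpha$. By T2, for $l$ large we have $\mu_{l,s}(G_\alpha^c)\le\exp(-100)$ for all $\alpha$ and $s$.

Fix such an $l$ and put $r(s)=\rho(\mu_{l,s})$. By Proposition \ref{prop:gap}, $r(\eta)\ge1/160$, and $r$ takes no value in $[1/250,1/160)$. As $\psi_l$ is bounded, the Holley--Stroock perturbation lemma shows that $\log r$ is Lipschitz in $s$. Hence $r(0)\ge1/160$. It remains to let $l\to\infty$ in the inequality, for a fixed test function.
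\end{proof}

\subsection{Averaging the Hessian}

We use two classical facts about a nonzero polynomial $P$ of degree at most $k$. The first is the Remez inequality in one variable: $\sup_J|P|\le(4|J|/|E|)^k\sup_E|P|$ for an interval $J$ and a measurable set $E\subset J$. The second is the inequality of Carbery-Wright \cite[Theorem 8]{CW}: for every log-concave probability $\mu$ on $\R^n$ and every $t>0$,
\begin{equation}\label{eq:CW}
\mu\big(|P|\le t\|P\|_{L^k(\mu)}\big)\le Ck^2\,t^{1/k},
\end{equation}
with a universal $C$. We fix $t_k\in(0,1)$ for which the right hand side is at most $\delta_0$. Together with Jensen's inequality, this gives
\begin{equation}\label{eq:rev}
\tfrac12\,t_k^k\,\|P\|_{L^k(\mu)}^\gamma\le\int|P|^\gamma d\mu\le\|P\|_{L^k(\mu)}^\gamma,\qquad0<\gamma\le k .
\end{equation}

\begin{thm}\label{th:main}
For each $k$ there is $c_k>0$ with the following property. If $U$ satisfies $(\mathbf P_k)$ and $\bar M=\int M\,d\mu$, then $\mu$ satisfies $\LSI(c_k\bar M)$.

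If moreover $\nabla^2U\preceq KM$, then
$$
(K\bar M)^{-1}\preceq\Cov(\mu)\preceq(c_k\bar M)^{-1},\qquad c_k\,\lambda_{\min}(\bar M)\le\rho(\mu)\le\gap(\mu)\le K\,\lambda_{\min}(\bar M).
$$
\end{thm}

\begin{proof}
The measure $\mu$ is log-concave, so $\bar M$ is finite. Fix $x,y$ and apply the Remez inequality to $t\mapsto P_\alpha(x+t(y-x))$ on $[0,1/2]$. The set of $t$ where its modulus is less than $8^{-k}|P_\alpha(x)|$ has measure at most $1/4$. Hence
$$
\D_U(y,x)\ge\sum_\alpha Q_\alpha[y-x]\int_0^1(1-t)\,|P_\alpha(x+t(y-x))|^{\gamma_\alpha}dt\ge8^{-k^2-1}\sum_\alpha|P_\alpha(x)|^{\gamma_\alpha}Q_\alpha[y-x].
$$
Let $G_\alpha=\{|P_\alpha|>t_k\|P_\alpha\|_{L^k(\mu)}\}$. By \eqref{eq:CW}, $\mu(G_\alpha)\ge1-\delta_0$. On $G_\alpha$ we have $|P_\alpha|^{\gamma_\alpha}\ge t_k^k\int|P_\alpha|^{\gamma_\alpha}d\mu$. So $U$ satisfies condition $\mathbf T$, with $\eta=0$, for the matrices
$$
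2\cdot8^{-k^2-1}\,t_k^k\,\Big(\int|P_\alpha|^{\gamma_\alpha}d\mu\Big)Q_\alpha .
$$
Their sum is $2\cdot8^{-k^2-1}t_k^k\,\bar M$. Theorem \ref{th:crit} gives the first assertion, and with it the upper bound on $\Cov(\mu)$ and the lower bound on $\rho(\mu)$.

If $\nabla^2U\preceq KM$, the derivatives of $U$ have polynomial growth and we may integrate by parts. With $\bar x=\int x\,d\mu$,
$$
a\cdot b=\int\big(a\cdot(x-\bar x)\big)(b\cdot\nabla U)\,d\mu,\qquad\int(b\cdot\nabla U)^2d\mu=\int\nabla^2U[b]\,d\mu .
$$
This gives the Cram\'er--Rao bound $(a\cdot b)^2\le\Cov(\mu)[a]\,K\bar M[b]$, which is the lower bound on the covariance. The upper bound on the gap follows by testing the Poincar\'e inequality with linear functions.
\end{proof}

\textbf{Remarks.}\quad Both parts apply to every integrable $e^{-U}$ of the form
$$
U(x)=b\cdot x+\sum_\alpha W_\alpha(A_\alpha x+b_\alpha),
$$
where each $W_\alpha$ is either a power $|y|^q$, $2\le q\le p$, on a Euclidean space of any dimension, or a convex polynomial of degree at most $p$ in one variable. For these potentials $\mu$ satisfies $\LSI(c_p\int\nabla^2U\,d\mu)$. Confinement potentials, external fields, boundary conditions and interactions between more than two particles are thus allowed. For the first part one may also add any convex $\mathcal C^2$ function to $U$.

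The constant has to depend on $k$. For $U(x)=|x|^p$ on $\R$ and $p\to\infty$, the variance tends to $1/3$ while $\int U''d\mu$ tends to infinity. In particular no such statement holds for all convex potentials.

\medskip
{\bf About the literature.} Earlier criteria with variable curvature, such as those of Veysseire \cite{Vey} and Cattiaux-Fathi-Guillin \cite{CFG}, average the smallest eigenvalue of $\nabla^2U(x)$. Already for $U=\sum_ix_i^4$ this eigenvalue tends to $0$ in probability with the dimension. Theorem \ref{th:main} averages the matrix first. The quantile Brascamp--Lieb inequality of Magazinov-Peled \cite{MP} is closer in spirit, since it also ignores atypical configurations. It bounds the variance of a linear function $a\cdot x$ by a median of $(\nabla^2U)^{-1}[a]$.

Two very recent results concern all log-concave measures. The Kannan--Lov\'asz--Simonovits conjecture has been proved (see \cite{BKL}), and the preprint \cite{OAI} bounds $1/\rho(\mu)$ by the subgaussian constant of linear functions. They reduce functional inequalities to linear test functions, but leave the resulting constants to be evaluated, which is what Theorem \ref{th:main} does for its class. When $\eta=0$, one could also prove Theorem \ref{th:crit}, with other numerical constants, by combining the main theorem of \cite{OAI} with \eqref{eq:t2} and \eqref{eq:breg}. The proof above uses neither result, and applies also to the measures with $\eta>0$, which need not be log-concave.

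\section{Ergodicity of the particle system}

We return to \eqref{eq:gibbs}. An edge is a pair $ij$ with $c_{ij}>0$, and $x_{ij}=x_i-x_j$. Given positive conductances $\kappa$ on the edges, let $L_\kappa$ be the graph Laplacian on $\mathcal M$, so that $L_\kappa[x]=\sum_{i<j}\kappa_{ij}|x_{ij}|^2$. Let $\lambda(\kappa)$ be its smallest eigenvalue, and let
$$
R_{ij}(\kappa)=\sup\Big\{(z_i-z_j)^2:\ z\in\R^N,\ \sum_{a<b}\kappa_{ab}(z_a-z_b)^2\le1\Big\}
$$
be the effective resistance. Under a centered law with covariance $L_\kappa^{-1}$, the mean of $|x_{ij}|^2$ is $d\,R_{ij}(\kappa)$.

\subsection{Power potentials on an arbitrary network}

In this subsection $\asymp$ means equality up to factors depending only on $p$. For matrices it refers to the order of quadratic forms.

\begin{thm}\label{th:net}
Let $W(x)=|x|^p$ with $p>2$, and let $N$, $d$ and the network be arbitrary. Put $\bar\kappa_{ij}=c_{ij}\int|x_{ij}|^{p-2}d\mu$. Then $\mu$ satisfies $\LSI(c_pL_{\bar\kappa})$, and
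\begin{equation}\label{eq:net}
\Cov(\mu)\asymp L_{\bar\kappa}^{-1},\qquad\rho(\mu)\asymp\gap(\mu)\asymp\lambda(\bar\kappa).
\end{equation}
On every edge,
\begin{equation}\label{eq:approx}
\bar\kappa_{ij}\asymp c_{ij}\big(d\,R_{ij}(\bar\kappa)\big)^{(p-2)/2}.
\end{equation}
If $p<4$, the system $\kappa_{ij}=c_{ij}(d\,R_{ij}(\kappa))^{(p-2)/2}$ has a unique positive solution $\kappa^*$, and $\bar\kappa_{ij}\asymp\kappa^*_{ij}$. The conclusions above then hold with $\kappa^*$ in place of $\bar\kappa$.
\end{thm}

\begin{proof}
We have $p|y|^{p-2}\Id\preceq\nabla^2W(y)\preceq p(p-1)|y|^{p-2}\Id$. So $U$ satisfies $(\mathbf P_k)$ on $\mathcal M$ with $k=\lceil p\rceil$, $P_{ij}=|x_{ij}|^2$, $\gamma_{ij}=(p-2)/2$ and $Q_{ij}[x]=p\,c_{ij}|x_{ij}|^2$. Here $\bar M=pL_{\bar\kappa}$ and $K=p-1$. Theorem \ref{th:main} gives the logarithmic Sobolev inequality and \eqref{eq:net}.

As $\mu$ is even, \eqref{eq:net} implies $\int|x_{ij}|^2d\mu\asymp d\,R_{ij}(\bar\kappa)$. By \eqref{eq:rev}, $\int|x_{ij}|^{p-2}d\mu\asymp(\int|x_{ij}|^2d\mu)^{(p-2)/2}$. This proves \eqref{eq:approx}.

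Let $F(\kappa)_{ij}=c_{ij}(d\,R_{ij}(\kappa))^{(p-2)/2}$. Equip the positive conductances with the complete metric $\varrho(\kappa,\kappa')=\max|\log(\kappa_{ij}/\kappa'_{ij})|$. The resistance is nonincreasing and homogeneous of degree $-1$ in $\kappa$. So $F$ is Lipschitz with constant $(p-2)/2$, which is less than $1$ if $p<4$. It then has a unique fixed point, and
$$
\varrho(\bar\kappa,\kappa^*)\le\frac2{4-p}\,\varrho(\bar\kappa,F(\bar\kappa)).
$$
By \eqref{eq:approx}, the right hand side is bounded in terms of $p$.
\end{proof}

For the classical networks, \eqref{eq:approx} can be solved for every $p$.

\begin{cor}\label{cor:ex}
Let $W(x)=|x|^p$ with $p>2$.
\begin{enumerate}
\item If $c_{ij}=1/N$, then $\rho(\mu)\asymp\gap(\mu)\asymp d^{1-2/p}$ for all $N\ge2$ and $d\ge1$.
\item If $c_{ij}\in\{0,1\}$ and the degrees are at most $q$, then $q^{1-p/2}\lambda(c)\lesssim d^{2/p-1}\rho(\mu)\lesssim\lambda(c)$, with factors depending only on $p$.
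\end{enumerate}
\end{cor}

\begin{proof}
In the first case, $\bar\kappa_{ij}=h/N$ for some $h$, by symmetry. Then $\lambda(\bar\kappa)=h$ and $R_{ij}(\bar\kappa)=2/h$. So \eqref{eq:approx} reads $h\asymp(d/h)^{(p-2)/2}$.

In the second case, $R_{ij}(\bar\kappa)\le1/\bar\kappa_{ij}$ and \eqref{eq:approx} give $\bar\kappa_{ij}\lesssim d^{1-2/p}$ on every edge. Taking for $z$ the indicator of $i$, we get $R_{ij}(\bar\kappa)\ge1/\sum_a\bar\kappa_{ia}\gtrsim d^{2/p-1}/q$. Using \eqref{eq:approx} once more gives $\bar\kappa_{ij}\gtrsim q^{1-p/2}d^{1-2/p}$.
\end{proof}

\textbf{Remarks.}\quad The original weights cannot replace $\bar\kappa$ in general. For the complete graph with $c_{ij}=1$, \eqref{eq:approx} gives $\bar\kappa_{ij}\asymp(d/N)^{1-2/p}$.

The fixed point equation is the one that defines Lewis weights \cite{Lew}, and its contraction property for $p<4$ is due to Cohen-Peng \cite{CP}. The proof of Theorem \ref{th:net} applies equally to $U=\sum_\alpha|a_\alpha\cdot x|^p$. It shows that for $2<p<4$ the Lewis position of a subspace of $\ell_p^m$ is isotropic, up to a dilation and a factor depending only on $p$.

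\subsection{General and non convex potentials on homogeneous networks}

Call a network homogeneous if its weight preserving permutations act transitively on the vertices and $\sum_jc_{ij}\le1$. Examples are the mean field network, and any symmetric translation invariant weights of total mass at most one on a discrete torus, whatever their range.

We say that $W$ satisfies (B) if it is $\mathcal C^2$, even, convex and of polynomial growth, with $W(0)=0$, and if for some positive $C,\lambda,R$,
$$
\|\nabla^2W\|\le C(1+W),\qquad\nabla^2W(y)\succeq\lambda\,\Id\ \text{ for }|y|\ge R,\qquad\det\nabla^2W>0\ \text{ a.e.}
$$

\begin{thm}\label{th:hom}
Let $W$ satisfy (B). There are $\eta_0,c_0>0$, depending only on $W$, with the following property. For every even $g\in\mathcal C^2(\R^d)$ with $-\eta_0\,\Id\preceq\nabla^2g\preceq\eta_0\,\Id$ and every homogeneous network, the measure \eqref{eq:gibbs} associated with the potential $W+g$ satisfies $\LSI(c_0L_c)$. In particular $\rho(\mu)\ge c_0\lambda(c)$.
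\end{thm}

This includes the double well $|x|^4-\beta|x|^2$ for small $\beta$, or equivalently at high temperature.

\medskip
\begin{proof}
Constants $C$ depend only on $W$. Put $m(y)=\inf_{\theta\ne0}2\D_W(y+\theta,y)/|\theta|^2$. We first show that the Lebesgue measure of $\{m<\kappa\}$ tends to $0$ with $\kappa$. We use the integral formula for $\D_W$, restricted to $t\in[0,1/2]$.

If $|y|\ge2R$, the times at which $|y+t\theta|<R$ lie in an interval $[t_0,3t_0]$. Such an interval fills at most two thirds of $[0,1/2]$, so $m(y)\ge\lambda/6$. If $|\theta|\ge8R$, these times have measure at most $1/4$ for any $y$, so $\D_W(y+\theta,y)\ge\lambda|\theta|^2/8$. If $\nabla^2W(y)$ is invertible, continuity bounds the ratio from below for $|\theta|\le8R$ as well. Thus $m>0$ almost everywhere and $\{m<\lambda/6\}$ is bounded, which proves the claim. The second bound, at $y=0$, also gives
\begin{equation}\label{eq:growth}
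|\theta|^2\le64R^2+8W(\theta)/\lambda .
\end{equation}

Next let $\widetilde W=W+\tilde g$, where $\tilde g$ is even and its Hessian has operator norm at most $\lambda/16$. Let $\E$ denote expectation under the corresponding Gibbs measure. By \eqref{eq:growth} this measure has Gaussian tails, which justifies the integrations by parts below. By convexity of $W$ and \eqref{eq:growth}, $y\cdot\nabla\widetilde W(y)\ge W(y)/2-C$. We combine this with the identity
$$
\sum_{i<j}c_{ij}\,\E\big[x_{ij}\cdot\nabla\widetilde W(x_{ij})\big]=d(N-1)
$$
and with transitivity, and get $\sum_jc_{ij}\E W(x_{ij})\le C$ for every $i$.

Let $F_i=\sum_jc_{ij}\nabla\widetilde W(x_{ij})$. Integrate by parts in the directions of $\mathcal M$ that move particle $i$ and then recenter. For $j\ne i$ and $\varphi\in\mathcal C_c^\infty(\R^d)$, this gives
$$
\E|F_i|^2=\sum_ac_{ia}\,\E\,\Delta\widetilde W(x_{ia})\le C,\qquad\E\,\nabla\varphi(x_{ij})=\E\big[\varphi(x_{ij})F_i\big].
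$$
So the gradient of the density of $x_{ij}$ has total mass at most $C$. By the Sobolev inequality this density is bounded in $L^{d/(d-1)}$. Therefore
\begin{equation}\label{eq:small}
\PP(x_{ij}\in A)\le C_1|A|^{1/d}\qquad\text{for every Borel set }A\subset\R^d ,
\end{equation}
where $C_1$ depends only on $W$.

Choose $\kappa>0$ with $C_1|\{m<\kappa\}|^{1/d}\le\delta_0$. Set $\eta_0=\min(\lambda/32,\kappa/1000)$ and $\eta=\eta_0/\kappa$. Take $Q_{ij}[x]=\kappa\,c_{ij}|x_{ij}|^2$ and $G_{ij}=\{m(x_{ij})\ge\kappa\}$. Then $Q=\kappa L_c$, and T1 holds by the definition of $m$. For $s\le\eta$, the measure $\mu_s$ is the Gibbs measure for $\tilde g=g+s\kappa|y|^2/2$, whose Hessian has operator norm at most $\lambda/16$. So T2 follows from \eqref{eq:small}. Theorem \ref{th:crit} applies, with $c_0=\kappa/160$.
\end{proof}

\textbf{Remark.}\quad Suppose that the network is also transitive on edges and that $\sum_jc_{ij}\ge1/2$. Then $\E W(x_{ij})\le C$ on each edge, and the Cram\'er--Rao bound gives $\gap(\mu)\le C\lambda(c)$. So the order is sharp for the mean field and nearest neighbor models.

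\subsection{Convergence in entropy and in Wasserstein distance}

In the rest of the paper we are in the setting of Theorem \ref{th:net} or Theorem \ref{th:hom}. We write $\rho=\rho(\mu)$, and $\nu_t$ for the law of $Y_t$.

\begin{cor}
For all $t\ge0$, $H(\nu_t|\mu)\le e^{-2\rho t}H(\nu_0|\mu)$. If the potential is convex, then also
$$
W_2^2(\nu_t,\mu)\le e^{1-2\rho t}\,W_2^2(\nu_0,\mu).
$$
\end{cor}

\begin{proof}
The first bound is the usual consequence of the logarithmic Sobolev inequality. For convex $U$ we have $H(\nu_s|\mu)\le W_2^2(\nu_0,\mu)/(4s)$ \cite{BoGL}. For $t\ge s=1/(2\rho)$, Talagrand's inequality \cite{OV} then gives
$$
W_2^2(\nu_t,\mu)\le\frac2\rho\,e^{-2\rho(t-s)}H(\nu_s|\mu)\le e^{1-2\rho t}\,W_2^2(\nu_0,\mu).
$$
For $t\le s$, the synchronous coupling shows that the distance has not increased.
\end{proof}

For the mean field system with $W=|x|^{2+\alpha}$, the bound $t^{-2/\alpha}$ of \cite{CGM} on the squared distance to equilibrium is thus replaced by an exponential one, uniformly in $N$.

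\section{Concentration inequality}

In \cite{CGM} deviations are bounded for one Lipschitz observable at a time. The logarithmic Sobolev inequality controls the whole empirical measure $\pi_N(x)=\frac1N\sum_i\delta_{x_i}$. Fix a probability $u$ on $\R^d$ with a second moment, for instance the mean field equilibrium. Let $\varepsilon_N=\int W_2(\pi_N(x),u)\,\mu(dx)$ be the mean error at equilibrium.

\begin{prop}
If $\nu_0=f_0\mu$ with $f_0\in L^2(\mu)$, then for all $t,r\ge0$,
$$
\PP\big(W_2(\pi_N(Y_t),u)\ge\varepsilon_N+r\big)\le\exp\Big(2e^{-2\rho t}\log\|f_0\|_2-\frac{\rho Nr^2}4\Big).
$$
\end{prop}

\begin{proof}
The map $x\mapsto W_2(\pi_N(x),u)$ is $N^{-1/2}$-Lipschitz. By Herbst's argument, the set $A$ where it is at least $\varepsilon_N+r$ satisfies $\mu(A)\le e^{-\rho Nr^2/2}$. Let $f_t=d\nu_t/d\mu$ and $q=1+e^{-2\rho t}$. Hypercontractivity and H\"older's inequality give $\|f_t\|_2\le\|f_0\|_q\le\|f_0\|_2^{2(q-1)/q}$. We conclude with $\nu_t(A)\le\|f_t\|_2\,\mu(A)^{1/2}$.
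\end{proof}

If $\log\|f_0\|_2=O(N)$, the equilibrium Gaussian bound therefore holds, up to constants, at all times beyond $(\log N)/(2\rho)$.

We end with two limitations. Our hypotheses exclude pair potentials whose Hessian degenerates on a set of positive measure, some of which are allowed in \cite{CGM}. We also do not know whether $\LSI(c_k\int\nabla^2U\,d\mu)$ holds for every convex polynomial $U$ of degree $k$, without the decomposition required in $(\mathbf P_k)$.

\begin{thebibliography}{99}\small

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e. \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed. Birkh\"auser, 2008.

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem{BBD} R. Bauerschmidt, T. Bodineau, B. Dagallier. A criterion on the free energy for log-Sobolev inequalities in mean-field particle systems. arXiv:2503.24372.

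\bibitem{BCP} D. Benedetto, E. Caglioti, M. Pulvirenti. A kinetic equation for granular media. \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 31 (1997).

\bibitem{BKL} P. Bizeul, B. Klartag, J. Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474.

\bibitem{BoGL} S. Bobkov, I. Gentil, M. Ledoux. Hypercontractivity of Hamilton--Jacobi equations. \emph{J. Math. Pures Appl.} 80 (2001).

\bibitem{BL} S. Bobkov, M. Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom. Funct. Anal.} 10 (2000).

\bibitem{BGG} F. Bolley, I. Gentil, A. Guillin. Uniform convergence to equilibrium for granular media. \emph{Arch. Ration. Mech. Anal.} 208 (2013).

\bibitem{BLL} H. J. Brascamp, E. H. Lieb, J. L. Lebowitz. The statistical mechanics of anharmonic lattices. \emph{Bull. Inst. Internat. Statist.} 46 (1975).

\bibitem{BCS} S. Buchholz, C. Cotar, F. Schweiger. Gradient Gibbs measures with non-convex potentials and the universality class of the Gaussian free field. arXiv:2608.14526.

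\bibitem{CW} A. Carbery, J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$. \emph{Math. Res. Lett.} 8 (2001).

\bibitem{CMV} J. A. Carrillo, R. J. McCann, C. Villani. Kinetic equilibration rates for granular media and related equations: entropy dissipation and mass transportation estimates. \emph{Rev. Mat. Iberoam.} 19 (2003).

\bibitem{CFG} P. Cattiaux, M. Fathi, A. Guillin. Self-improvement of the Bakry--\'Emery criterion for Poincar\'e inequalities and Wasserstein contraction using variable curvature bounds. \emph{J. Math. Pures Appl.} 166 (2022).

\bibitem{CGM} P. Cattiaux, A. Guillin, F. Malrieu. Probabilistic approach for granular media equations in the non uniformly convex case. \emph{Probab. Theory Related Fields} 140 (2008).

\bibitem{CNZ} S. Chewi, A. Nitanda, M. S. Zhang. Uniform-in-$N$ log-Sobolev inequality for the mean-field Langevin dynamics with convex energy. arXiv:2409.10440.

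\bibitem{CP} M. B. Cohen, R. Peng. $\ell_p$ row sampling by Lewis weights. \emph{Proc. STOC} (2015).

\bibitem{CE} D. Cordero-Erausquin. Transport inequalities for log-concave measures, quantitative forms, and applications. \emph{Canad. J. Math.} 69 (2017).

\bibitem{Dar} P. Dario. Upper bounds on the fluctuations for a class of degenerate convex $\nabla\phi$-interface models. arXiv:2302.00547.

\bibitem{GLWZ} A. Guillin, W. Liu, L. Wu, C. Zhang. Uniform Poincar\'e and logarithmic Sobolev inequalities for mean field particle systems. \emph{Ann. Appl. Probab.} 32 (2022).

\bibitem{Lew} D. R. Lewis. Finite dimensional subspaces of $L_p$. \emph{Studia Math.} 63 (1978).

\bibitem{MP} A. Magazinov, R. Peled. Concentration inequalities for log-concave distributions with applications to random surface fluctuations. \emph{Ann. Probab.} 50 (2022).

\bibitem{Mal} F. Malrieu. Convergence to equilibrium for granular media equations and their Euler schemes. \emph{Ann. Appl. Probab.} 13 (2003).

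\bibitem{McC} R. J. McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128 (1997).

\bibitem{Mon} P. Monmarch\'e. Equivalence between $N$-particle log-Sobolev inequalities and non-linear \L ojasiewicz inequalities for a class of mean field systems. arXiv:2609.06574.

\bibitem{OAI} OpenAI. A dimension-free logarithmic Sobolev inequality for subgaussian log-concave measures. Preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{OV} F. Otto, C. Villani. Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 173 (2000).

\bibitem{Rot} O. S. Rothaus. Hypercontractivity and the Bakry--\'Emery criterion for compact Lie groups. \emph{J. Funct. Anal.} 65 (1986).

\bibitem{Sel} M. Sellke. Localization of random surfaces with monotone potentials and an FKG-Gaussian correlation inequality. Preprint, 2024.

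\bibitem{Vaz} J. L. V\'azquez. A strong maximum principle for some quasilinear elliptic equations. \emph{Appl. Math. Optim.} 12 (1984).

\bibitem{Vey} L. Veysseire. A harmonic mean bound for the spectral gap of the Laplacian on Riemannian manifolds. \emph{C. R. Math. Acad. Sci. Paris} 348 (2010).

\bibitem{Wang} S. Wang. Uniform log-Sobolev inequalities for mean field particles with flat-convex energy. arXiv:2408.03283.

\end{thebibliography}

\end{document}
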